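\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers

\newtheorem*{Thmn}{Theorem}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[subsection]{Remark}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathcal P}
\newcommand{\gp}{\boxplus_\gamma}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\renewcommand{\epsilon}{\varepsilon}

\title[The CLT operator between classical and free probability]
{The central limit operator between classical and free probability:
a uniform Berry--Esseen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The high temperature convolution depends on a parameter $\gamma$ and joins the classical
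convolution ($\gamma=0$) to the free one ($\gamma=\infty$). We prove for it a Berry--Esseen
inequality of optimal order, with a constant independent of $\gamma$. The classical and the
free inequalities are its two limiting cases. We also construct a random subordination
function for this convolution. It shows that the central limit operator is a global
contraction in Zolotarev metrics, with Lipschitz constants equal to the eigenvalues of its
linearization. The eigenfunctions interpolate between the Hermite and the Chebyshev functions.
\end{abstract}

\maketitle

\section{Introduction}
The Central Limit Theorem (CLT) describes the iterates of the operator $T$ which convolves a
measure with itself and dilates the result by $1/\sqrt2$. Anshelevich \cite{Ans99} linearized
$T$ at the normal distribution, both in classical and in free probability. The eigenvalues are
$2^{1-k/2}$ in either theory. The eigenfunctions come from Hermite polynomials in the first,
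and from Chebyshev polynomials of the first kind in the second. He read the spectrum as a weak
form of the CLT, and remarked that he knew no standard interpolation between the two families.
This leaves two questions. Do the eigenvalues govern the non-linear operator? And are the two
limit theorems, with their rates, cases of a single one?

The $q$-convolution of \cite{Nic95}, which is mentioned in \cite{Ans99}, does not preserve
positivity \cite{Ora05}. Another interpolation has since emerged from the addition of
$\beta$-random matrices at high temperature, in the work of Mergny and Potters \cite{MP22} and
of Benaych-Georges, Cuenca and Gorin \cite{BGCG22}. For $0<\gamma<\infty$, let $X_\mu$ be the
mean of a Dirichlet process with parameter $\gamma\mu$. The \emph{$\gamma$-convolution}
$\mu\gp\nu$ is defined by asking that $X_{\mu\gp\nu}$ be distributed as the sum of independent
copies of $X_\mu$ and $X_\nu$. It tends to $\mu\ast\nu$ as $\gamma\to0$, and to
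$\mu\boxplus\nu$ as $\gamma\to\infty$. Its standard normal distribution $\chi$ is the
Askey--Wimp--Kerov law \cite{AW84,Ker98}, which moves from the Gaussian to the semicircle.
Let $d$ denote the Kolmogorov distance. Our main result is the following.

\begin{Thmn}
There is an absolute constant $M$ such that for every $\gamma\in(0,\infty)$, and all centered
probability measures $\mu_1,\dots,\mu_n$ whose variances add up to $1$,
\[
d(\mu_1\gp\cdots\gp\mu_n,\chi)\le M\sum_{k=1}^n\int x^2\min(1,\abs{x})\,d\mu_k(x).
\]
\end{Thmn}

In particular the distance is at most $M\sum_k\int\abs{x}^{2+\delta}d\mu_k$ for every
$\delta\in(0,1]$. For normalized sums of identically distributed summands with a third moment
the rate is $n^{-1/2}$, and this is optimal for each $\gamma$. The first question is answered
as follows.

\begin{Thmn}
For every $\gamma\in(0,\infty)$ and $k\ge1$, the Lipschitz constant of the central limit
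operator of $\gp$ in the Zolotarev metric of order $k$ is exactly $2^{1-k/2}$. These numbers
are the eigenvalues of its linearization at $\chi$. The eigenfunctions are the derivatives of
$H_{k-1}\chi$, where $H_0,H_1,\dots$ are the associated Hermite polynomials.
\end{Thmn}

The limiting cases of the first theorem are known. For $\gamma=0$ it is the inequality of
Berry and Esseen in its form for truncated moments \cite{Pet95}. For $\gamma=\infty$, the rate
$n^{-1/2}$ is due to Kargin \cite{Kar07} for bounded summands, and to Chistyakov and G\"otze
\cite{CG08} in general. For summands with different distributions, \cite{CG08} gave the square
root of the Lyapunov fraction, and the optimal order was reached recently by Maejima and Sakuma
\cite{MS26}. For $0<\gamma<\infty$ a CLT without a rate appears in \cite{MP22}. We know of no
earlier Berry--Esseen inequality in this range. It does not follow by applying the classical
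one to the variables $X_{\mu_k}$: the passage from $X_\mu$ back to $\mu$ involves a fractional
derivative of order $\gamma$, and degenerates as $\gamma\to\infty$. The free proofs rest on
the functional equations for the Cauchy transform of a free convolution, which fail for finite
$\gamma$.

Whether $\mu\gp\nu$ is a positive measure was asked in \cite{MP22}, and is the subject of the
recent paper \cite{Mer26}. We do not claim positivity as new, although it comes out of our
construction. The contraction property in the second theorem is classical for $\gamma=0$
\cite{Zol76}. For $\gamma=\infty$ the closest result is that of Soong \cite{Soo26}, who showed
that free convolution preserves the higher convex orders.

We use two approaches. The probabilistic one, in Section~\ref{sec:Prob}, runs the fixed point
iteration of Belinschi and Bercovici \cite{BB07} with a fresh Dirichlet process at each step.
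This gives a random version of the subordination function of \cite{Voi93,Bia98}, and with it
the contraction property. The analytic one, in Section~\ref{sec:Anal}, diagonalizes the
linearization. It then shows that the third eigenfunction, suitably continued away from the
fixed point, controls the error in the CLT.

\section{The Probabilistic Approach}
\label{sec:Prob}

\subsection{Notation}
Fix $\gamma\in(0,\infty)$ and put $\theta=1/(1+\gamma)$ and
$(\gamma)_j=\gamma(\gamma+1)\cdots(\gamma+j-1)$. Let $\Pm$ be the set of probability measures
on $\R$ with finite first moment. It is complete in the Kantorovich metric $W_1$, and the
subset $\Pm_c$ of compactly supported measures is dense. The image of $\mu$ under
$x\mapsto rx$ is $S_r\mu$. For $z$ in the upper half plane $\C^+$, and with principal
branches, let
\[
L_\mu(z)=\int\log(z-x)\,d\mu(x),\qquad G_\mu=L_\mu',\qquad \Phi_\mu=e^{-\gamma L_\mu}.
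\]
We use $L$ and $G$ for signed measures as well. The number $\frac1\pi\im L_\mu(x+i\eta)$ is
the mass of $(x,\infty)$ under the classical convolution of $\mu$ with the Cauchy law of scale
$\eta$. Hence
\begin{equation}\label{kol}
d(\mu,\mu')=\frac1\pi\sup_{\C^+}\abs{\im L_{\mu'-\mu}}.
\end{equation}

Let $k\ge1$ and $\mu,\mu'\in\Pm$. Suppose that $\mu'-\mu=(-d/dx)^k\lambda$ as distributions,
for a finite signed measure $\lambda$. By Stieltjes inversion this is equivalent to
\begin{equation}\label{zol}
L_{\mu'-\mu}(z)=-(k-1)!\int(z-t)^{-k}\,d\lambda(t).
\end{equation}
We then let $\zeta_k(\mu,\mu')$ be the total variation norm of $\lambda$. If there is no such
$\lambda$ we put $\zeta_k=\infty$. For measures with finite $k$-th moments and equal lower
moments, this is the Zolotarev distance
$\sup\{\int f\,d(\mu'-\mu):|f^{(k)}|\le1\}$, and $\lambda\ge0$ means that $\mu'$ dominates
$\mu$ in the $k$-convex order. Also $\zeta_1=W_1$.

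\subsection{Background}
The Dirichlet process $D_\mu$ is the random probability measure whose values on any finite
Borel partition $(A_i)$ have the Dirichlet law with parameters $\gamma\mu(A_i)$. Its
expectation is $\mu$. We need the Markov--Krein identity \cite{CR90,Ker98,LR04}: for bounded
measurable complex $f$ and small $\abs t$,
\begin{equation}\label{MK}
\E\Bigl(1-t\int f\,dD_\mu\Bigr)^{-\gamma}=\exp\Bigl(-\gamma\int\log(1-tf)\,d\mu\Bigr).
\end{equation}
Its finite form says that if $(u_i)$ has the Dirichlet law with parameters $\alpha_i$, and
$P_i\in\C^+$, then
\begin{equation}\label{dir}
\E\Bigl(\sum u_iP_i\Bigr)^{-\sum\alpha_i}=\prod P_i^{-\alpha_i}.
\end{equation}

For $\mu\in\Pm$ put $X_\mu=\int x\,dD_\mu(x)$. The Dirichlet process of a coupling of $\mu$
and $\mu'$ shows that the map from $\mu$ to the law of $X_\mu$ does not increase $W_1$. From
\eqref{MK} and approximation,
\begin{equation}\label{Phi}
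\Phi_\mu(z)=\E(z-X_\mu)^{-\gamma},\qquad z\in\C^+ .
\end{equation}
So the law of $X_\mu$ determines $\mu$. Moreover $X_\mu$ has the same mean as $\mu$, and
$\Var X_\mu=\theta\Var\mu$ when the latter is finite. Wherever it exists, $\gp$ is therefore
commutative and associative, commutes with dilations, and adds means and variances.
Convolution with a point mass is a translation.

For a probability measure $D$ on $[-R,R]$ let $\Sigma_D(w)=w-1/G_D(w)$. By the Nevanlinna
representation, this is the mean of $D$ plus the Cauchy transform of a positive measure of
mass $\Var D$. Thus
\begin{equation}\label{Sig}
\im\Sigma_D(w)\le0,\qquad\abs{\Sigma_D(w)}\le R+R^2/\im w\qquad(w\in\C^+).
\end{equation}
The next statement replaces a complex weight by an ordinary expectation.

\begin{Prop}\label{prop:step}
Let $\mu\in\Pm_c$, let $z,w\in\C^+$, and let $\varphi$ be analytic in $\C^+$. Then
\[
\E\bigl[(w-X_\mu)^{-\gamma}\varphi(z-X_\mu)\bigr]
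=\Phi_\mu(w)\,\E\,\varphi\bigl(z-\Sigma_{D_\mu}(w)\bigr).
\]
\end{Prop}

\begin{proof}
Write $X=X_\mu$ and $D=D_\mu$. By \eqref{Phi}, and by \eqref{MK} with $f(x)=1/(w-x)$,
\[
\E(w-t-X)^{-\gamma}=\Phi_\mu(w-t)=\Phi_\mu(w)\,\E(1-tG_D(w))^{-\gamma}
\]
for small $t$. Comparing coefficients gives
$\E(w-X)^{-\gamma-j}=\Phi_\mu(w)\,\E G_D(w)^j$ for all $j\ge0$. Since
$G_D(w)=1/(w-\Sigma_D(w))$, we obtain
\[
\E[(w-X)^{-\gamma}\psi(X)]=\Phi_\mu(w)\,\E\,\psi(\Sigma_D(w))
\]
whenever $\psi(x)$ is a polynomial in $1/(w-x)$. By \eqref{Sig}, $X$ and $\Sigma_D(w)$ lie in
a fixed compact half disc in the closed lower half plane. On this set $\varphi(z-x)$ is a
uniform limit of such polynomials, by Runge's theorem.
\end{proof}

\begin{Thm}\label{thm:sub}
Let $\mu,\nu\in\Pm_c$. Then $\mu\gp\nu$ exists in $\Pm_c$. There is a random analytic map
$\omega:\C^+\to\C^+$, with $\omega(iy)/iy\to1$ as $y\to\infty$, such that for every $\varphi$
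analytic in $\C^+$,
\begin{equation}\label{sub}
\frac{\E\bigl[\Phi_\mu(z-X_\nu)\,\varphi(z-X_\nu)\bigr]}{\Phi_{\mu\gp\nu}(z)}
=\E\,\varphi(\omega(z)).
\end{equation}
In particular $G_{\mu\gp\nu}(z)=\E\,G_\mu(\omega(z))$.
\end{Thm}

\begin{proof}
Let both measures be supported in $[-R,R]$. Take independent copies $D_1,D_2,\dots$ of $D_\mu$
and $D_1',D_2',\dots$ of $D_\nu$. For fixed $z\in\C^+$ put
\[
f_m(w)=z-\Sigma_{D_m'}\bigl(z-\Sigma_{D_m}(w)\bigr).
\]
By \eqref{Sig}, each $f_m$ maps $\C^+$ into the compact set
\[
\{w:\im w\ge\im z,\ \abs{w-z}\le R+R^2/\im z\}.
\]
By the Schwarz--Pick lemma, it contracts the hyperbolic metric by a factor less than $1$ which
depends only on $z$ and $R$. Hence $f_1\circ\cdots\circ f_m$ converges to a constant
$\omega(z)$ in this set, uniformly on $\C^+$ and uniformly in the sample. By Montel's theorem
$\omega$ is analytic.

Let $X=X_\mu$ and $Y=X_\nu$ be independent, and put $\Phi(z)=\E(z-X-Y)^{-\gamma}$ and
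\[
\Lambda(\varphi)=\E[(z-X-Y)^{-\gamma}\varphi(z-Y)]=\E[\Phi_\mu(z-Y)\varphi(z-Y)].
\]
Condition on $X$ and apply Proposition~\ref{prop:step} to $\nu$, with $w=z-X$. This gives
\[
\Lambda(\varphi)=\E[(z-X-Y)^{-\gamma}\psi(z-X)],\qquad
\psi(w)=\E\,\varphi(z-\Sigma_{D_\nu}(w)).
\]
Now condition on $Y$ and apply the proposition to $\mu$ and $\psi$, with $w=z-Y$. The result
is $\Lambda(\varphi)=\Lambda(\E\,\varphi\circ f_1)$. Iterating and passing to the limit,
\[
\Lambda(\varphi)=\Phi(z)\,\E\,\varphi(\omega(z)).
\]

For $\varphi=1/\Phi_\mu$ the left side is $1$, so $\Phi$ has no zeros in $\C^+$. For
$\varphi=G_\mu$ we find that $-\Phi'/(\gamma\Phi)=\E\,G_\mu\circ\omega$, which has negative
imaginary part. The function $z^\gamma\Phi(z)$ is analytic at infinity, with real coefficients
and value $1$. So $-\Phi'/(\gamma\Phi)=G_\rho$ for some $\rho\in\Pm_c$, and $\Phi=\Phi_\rho$.
Expanding at infinity shows that the bounded variables $X_\rho$ and $X+Y$ have the same
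moments. Thus $\rho=\mu\gp\nu$.
\end{proof}

We denote the left side of \eqref{sub} by $\langle\varphi\rangle_{\mu,\nu}(z)$, also for
measures with unbounded support. For $\gamma=\infty$, the argument that takes us from
subordination to part (2) below is that of \cite{Soo26}.

\begin{Thm}\label{thm:markov}
The convolution $\mu\gp\nu$ exists in $\Pm$ for all $\mu,\nu\in\Pm$. Moreover, the following
hold for $\mu,\mu',\nu\in\Pm$ and $k\ge1$.
\begin{enumerate}
\item For each $t\in\R$ there is a probability measure $K_t$ such that
\[
\langle(\,\cdot-t)^{-k}\rangle_{\mu,\nu}(z)=\int(z-y)^{-k}\,dK_t(y).
\]
\item If $\mu'-\mu=(-d/dx)^k\lambda$ with $\lambda$ finite, then
$\mu'\gp\nu-\mu\gp\nu=(-d/dx)^k\lambda'$, where $\lambda'$ is the image of $\lambda$ under a
Markov kernel. So convolution with $\nu$ does not increase $\zeta_k$.
\item $d(\mu\gp\nu,\mu'\gp\nu)\le d(\mu,\mu')$.
\end{enumerate}
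\end{Thm}

\begin{proof}
Assume first that the supports are compact. Given $\omega$, the function $1/(\omega(z)-t)$ is
the Cauchy transform of a probability measure. Let $y_1,\dots,y_k$ be independent samples from
it, and let $(u_i)$ be independent of them and uniform on the simplex. By \eqref{dir},
\[
\E\Bigl(z-\sum u_iy_i\Bigr)^{-k}=\E(\omega(z)-t)^{-k}.
\]
Together with \eqref{sub} this proves (1).

Put $\mu_r=(1-r)\mu+r\mu'$. We have
$\Phi_{\mu_r\gp\nu}(z)=\E\exp(-\gamma L_{\mu_r}(z-X_\nu))$. Differentiating in $r$ and
integrating back,
\begin{equation}\label{path}
L_{\mu'\gp\nu}-L_{\mu\gp\nu}=\int_0^1\langle L_{\mu'-\mu}\rangle_{\mu_r,\nu}\,dr .
\end{equation}
Insert \eqref{zol} and use (1) for $\mu_r$. The resulting measures $K_{r,t}$ are weakly
continuous in $(r,t)$, because their transforms are continuous. We obtain \eqref{zol} for the
two convolutions, with $\lambda'=\int_0^1\!\int K_{r,t}\,d\lambda(t)\,dr$. This is (2). Part
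(3) follows from \eqref{path}, \eqref{sub} and \eqref{kol}.

Now take general $\mu,\nu\in\Pm$ and approximate them in $W_1$ by their images $\mu_R,\nu_R$
under $x\mapsto\max(-R,\min(x,R))$. By (2) with $k=1$, the measures $\mu_R\gp\nu_R$ converge
in $W_1$. Since the law of $X_\rho$ is continuous in $\rho$, the limit is $\mu\gp\nu$. The
truncation does not increase $d$, so (3) passes to the limit. The left side of (1) converges
too, and any vague limit point of the measures $K_t$ represents it. This limit has mass $1$,
because dominated convergence gives
$(iy)^k\langle(\,\cdot-t)^{-k}\rangle_{\mu,\nu}(iy)\to1$ as $y\to\infty$. Finally,
$\Phi_{\mu_r}$ and $L_{\mu'-\mu}$ are bounded on horizontal lines. So \eqref{path} still
holds, and (2) follows from (1) as before.
\end{proof}

For $0<\alpha\le2$ let $T_\alpha\mu=S_{2^{-1/\alpha}}(\mu\gp\mu)$. The central limit operator
is $T=T_2$.

\begin{Cor}\label{cor:contr}
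For all $\mu,\mu'\in\Pm$ and $k\ge1$,
\[
\zeta_k(T_\alpha\mu,T_\alpha\mu')\le2^{1-k/\alpha}\,\zeta_k(\mu,\mu').
\]
Equality holds when $\mu'-\mu=(-d/dx)^k\lambda$ with $\lambda$ finite and positive. In
particular, the constant is optimal.
\end{Cor}

\begin{proof}
Replace $\mu$ by $\mu'$ in one factor at a time, and note that $S_r$ multiplies $\zeta_k$ by
$r^k$. Markov kernels preserve positivity and mass, which gives the case of equality. For an
example, take $\mu$ uniform on an interval and $\lambda$ a small smooth bump inside it.
\end{proof}

\section{The Analytic Approach}
\label{sec:Anal}
The functions used in this section are
\begin{equation}\label{Gj}
G^{[j]}_\mu(z)=\frac{\E(z-X_\mu)^{-\gamma-j}}{\Phi_\mu(z)}
=\frac{(-1)^j\,\Phi_\mu^{(j)}(z)}{(\gamma)_j\,\Phi_\mu(z)} .
\end{equation}
Omitting $\mu$, we have $G^{[0]}=1$, $G^{[1]}=G$, and
\begin{equation}\label{G23}
G^{[2]}=(1-\theta)G^2-\theta G',\qquad
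G^{[3]}=\frac{\gamma^2G^3-3\gamma GG'+G''}{(\gamma+1)(\gamma+2)} .
\end{equation}

\subsection{Normal Picture}
The iterates under $T$ of the symmetric Bernoulli law have variance $1$, so they are
relatively compact in $\Pm$. By the classical CLT, a limit point $\chi$ has $X_\chi$ centered
Gaussian of variance $\theta$. This determines $\chi$, and shows that it is a centered fixed
point of $T$ with variance $1$. Put $\chi_t=S_{\sqrt t}\chi$, so that
$\chi_s\gp\chi_t=\chi_{s+t}$.

Gaussian integration by parts in \eqref{Gj} gives
\begin{equation}\label{rec}
zG_\chi^{[j+1]}=G_\chi^{[j]}+b_{j+1}G_\chi^{[j+2]},\qquad
b_j=\frac{\gamma+j}{\gamma+1},\quad j\ge0 .
\end{equation}
By \eqref{Gj} again, the ratio $G_\chi^{[j+1]}/G_\chi^{[j]}$ is the Cauchy transform of the
normal law of variance $b_{j+1}\ge1$ for the parameter $\gamma+j$. So \eqref{rec} is the
Jacobi continued fraction of $G_\chi$. We recover the fact \cite{AW84,Ker98} that the monic
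orthogonal polynomials of $\chi$ are the associated Hermite polynomials
\[
H_0=1,\qquad H_1=x,\qquad xH_j=H_{j+1}+b_jH_{j-1}.
\]
They are complete in $L^2(\chi)$, by Carleman's condition. Furthermore,
\begin{equation}\label{second}
\int\frac{H_j(x)}{z-x}\,d\chi(x)=b_1\cdots b_j\,G_\chi^{[j+1]}(z),
\end{equation}
since the two sides agree for $j=0,1$ and satisfy the same recursion.

The differentiation that led to \eqref{path} shows that the G\^ateaux derivative of $T$ at
$\mu$, in a direction $\delta=\mu'-\mu$, is given by
\begin{equation}\label{DT}
L_{D_\mu T(\delta)}(z)=2\,\langle L_\delta\rangle_{\mu,\mu}(\sqrt2\,z).
\end{equation}
We use this formula for other directions too. Let $\mathcal H$ be the Hilbert space of
distributions $\delta=-(u\chi)'$ with $u\in L^2(\chi)$, normed by $\|u\|_{L^2(\chi)}$. For
these, $L_\delta(z)=-\int u(x)(z-x)^{-1}d\chi(x)$.

\begin{Thm}\label{thm:eig}
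The linearization $D_\chi T$ is a compact self-adjoint operator on $\mathcal H$. The
distributions $e_k=-(H_{k-1}\chi)'$, $k\ge1$, form an orthogonal basis of eigenfunctions, with
eigenvalues $2^{1-k/2}$.
\end{Thm}

\begin{proof}
By \eqref{second}, $L_{e_k}$ is a multiple of $G_\chi^{[k]}$. Let $X,Y$ be independent copies
of $X_\chi$. Since $X+Y$ has the law of $\sqrt2X$,
\[
\langle G_\chi^{[k]}\rangle_{\chi,\chi}(\sqrt2\,z)
=\frac{\E(\sqrt2\,z-X-Y)^{-\gamma-k}}{\E(\sqrt2\,z-X-Y)^{-\gamma}}
=2^{-k/2}G_\chi^{[k]}(z).
\]
So $e_k$ is an eigenfunction. For fixed $z$, both $L_\delta(z)$ and the right side of
\eqref{DT} are continuous functionals on $\mathcal H$. Hence \eqref{DT} defines the diagonal
operator with these eigenvalues.
\end{proof}

Together with Corollary~\ref{cor:contr}, this proves the second theorem of the Introduction.

\begin{Ex}
At $\gamma=0$ we have $b_j=j$, and $e_k$ is a multiple of $\frac{d^k}{dx^k}e^{-x^2/2}$. At
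$\gamma=\infty$ we have $b_j=1$, and $H_{k-1}\chi$ has density $\frac1\pi\sin k\phi$ at
$x=2\cos\phi$. Its derivative is a multiple of $\cos k\phi/\sqrt{4-x^2}$. These are the two
families of \cite{Ans99}. The inner products used there have different forms in the two cases,
whereas that of $\mathcal H$ has the same form for all $\gamma$. We note that primitives of
the $H_j$ also diagonalize the fluctuations of Dyson Brownian motion at high temperature
\cite{NTT23}.
\end{Ex}

We need bounds on $\chi$ which do not depend on $\gamma$.

\begin{Prop}\label{prop:chi}
On $\C^+$ we have $|G_\chi^{[j]}|\le2^j$ for all $j$. The functions $\theta G_\chi'$ and
$\theta^2G_\chi''$ are bounded by an absolute constant. The law $\chi$ has a density $p$ with
$p(x)\le2/\pi$ and $\abs x p(x)\le5/\pi$.
\end{Prop}

\begin{proof}
Write $G=G_\chi$. On the half plane $\im z\ge\epsilon$, $\abs G$ attains its maximum $m$ at a
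boundary point $z_0$. Suppose that $m\ge2$. The function $u=\log m-\log\abs G$ is harmonic and
non-negative there, so by the Poisson representation $u(z_0+iy)/y$ is non-increasing in $y$.
Since $u(z_0)=0$ and $\abs{G(z_0+i)}\le1$,
\[
\im\frac{G'(z_0)}{G(z_0)}=\frac{\partial u}{\partial y}(z_0)\ge\log m .
\]
By \eqref{rec} and \eqref{G23}, $z-1/G=(1-\theta)G-\theta G'/G$. Take imaginary parts at $z_0$,
and put $q=-\im G(z_0)\in(0,m]$. We get
\[
q/m^2\ge(1-\theta)q+\theta\log m .
\]
But both $q$ and $\log m$ exceed $q/m^2$, a contradiction. Thus $\abs G\le2$ for every
$\gamma$. Applying this with the parameter $\gamma+j$ gives
$|G_\chi^{[j+1]}/G_\chi^{[j]}|\le2$. The bounds on the derivatives now follow from
\eqref{G23}. Those on $p$ follow from Stieltjes inversion and $zG=1+G_\chi^{[2]}$.
\end{proof}

\subsection{General Picture}
We now deform a sum of small summands into the normal law, and bound the velocity of the
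deformation by $G^{[3]}$ of nearby measures. To estimate $G^{[3]}$ we assume a weaker form of
the inequality that we are proving. This kind of induction is familiar from Bergstr\"om's and
Bolthausen's proofs of the classical theorem, see \cite{Bol84}.

Given centered measures $\mu_1,\dots,\mu_n$, call a measure \emph{admissible} if it has the
form
\begin{equation}\label{adm}
\rho=S_{s_1}\mu_1\gp\cdots\gp S_{s_n}\mu_n\gp\chi_\tau,\qquad s_k\in[0,1],\quad\tau\ge0,
\end{equation}
and its variance lies in $[1/4,1]$.

\begin{Prop}\label{prop:main}
Let $A\ge1$, $B=4+\pi A$ and $c=1/(12B)$. Let $\mu_1,\dots,\mu_n$ be centered and supported in
$[-c,c]$, with variances $\sigma_k^2$ and third absolute moments $\beta_k$. Assume that
$v=\sum\sigma_k^2\in[1/2,1]$. Suppose that, for some $\eta>0$, every admissible $\rho$
satisfies $d(\rho,\chi_{\Var\rho})\le A\eta$. Then
\[
d(\mu_1\gp\cdots\gp\mu_n,\chi_v)\le4\eta+C_A\sum\beta_k,
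\]
where $C_A$ depends only on $A$.
\end{Prop}

\begin{proof}
Below, $C$ denotes constants which depend only on $A$.

\emph{Step 1: first bounds.} Let $\rho$ be admissible, with variance $w$, and let
$y=\im z\ge\eta$. Integration by parts gives
\[
|G_\rho^{(j)}(z)-G_{\chi_w}^{(j)}(z)|\le(j+1)!\,A\eta\int\abs{z-x}^{-j-2}dx .
\]
For $j=0$ the right side is $\pi A\eta/y$, and for $j=1,2$ it is at most $C\eta/y^{j+1}$. By
\eqref{G23}, $|G^{[3]}|\le\abs G^3+3\theta\abs{GG'}+\theta^2\abs{G''}$. We use
Proposition~\ref{prop:chi} and the inequality $2\theta/y\le1+\theta^2/y^2$, and obtain
\begin{equation}\label{first}
\abs{G_\rho(z)}\le B,\qquad|G_\rho^{[3]}(z)|\le C\bigl(1+\theta^2\eta/y^3\bigr).
\end{equation}

\emph{Step 2: the effect of the normal factor.} Let $\rho$ be admissible, of the form
\eqref{adm}, with variance at least $3/8$. We claim that on the line $\im z=\eta$,
\begin{equation}\label{heat}
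|G_\rho^{[3]}(z)|\le C\,\Psi(\tau),\qquad
\Psi(\tau)=1+\frac{\theta^2\eta}{(\eta+\sqrt{\theta\tau})^3}.
\end{equation}
Put $\tau'=\min(\tau,\theta/(10B)^2)$ and write $\rho=\rho'\gp\chi_{\tau'}$, with $\rho'$
admissible. Then $X_\rho$ has the law of $X_{\rho'}+hZ$, where $Z$ is an independent standard
Gaussian and $h=\sqrt{\theta\tau'}$. Note that $\gamma Bh\le1/10$. By \eqref{first},
$\log\Phi_{\rho'}$ is Lipschitz with constant $\gamma B$ on $\im z\ge\eta$. Hence
\[
\abs{\frac{\Phi_\rho(z)}{\Phi_{\rho'}(z)}-1}
=\abs{\E\frac{\Phi_{\rho'}(z-hZ)}{\Phi_{\rho'}(z)}-1}\le\E e^{\abs Z/10}-1\le\frac12 .
\]
The function $f=\Phi_{\rho'}G_{\rho'}^{[3]}$ is bounded and analytic on $\im z\ge\eta$.
Shifting the contour of the Gaussian integral,
\[
\Phi_\rho(z)G_\rho^{[3]}(z)=\E f(z-hZ)=e^{1/2}\,\E\bigl[e^{iZ}f(z+ih-hZ)\bigr].
\]
Here $\abs{\Phi_{\rho'}(z+ih-hZ)}\le e^{(1+\abs Z)/10}\abs{\Phi_{\rho'}(z)}$. We can therefore
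use \eqref{first} at the height $\eta+h$, and get
\[
|G_\rho^{[3]}(z)|\le C\bigl(1+\theta^2\eta/(\eta+h)^3\bigr).
\]
If $\tau'=\tau$, this is \eqref{heat}. Otherwise $h=\theta/(10B)$, and the right side is at
most $C$. This proves the claim. The substitution $h=\sqrt{\theta\tau}$ also gives
\begin{equation}\label{intPsi}
\int_0^1\Psi(\tau)\,d\tau\le1+\theta\eta\int_0^\infty\frac{2h\,dh}{(\eta+h)^3}=1+\theta\le2 .
\end{equation}

\emph{Step 3: the influence of one summand.} Fix $s\in(0,1]$ and $k$, and put
$\tau=v(1-s^2)$. Let $\nu$ be the convolution of $\chi_\tau$ and all the $S_s\mu_i$ with
$i\ne k$. For $t\in[0,s]$ the measure $\rho^t=S_t\mu_k\gp\nu$ is admissible, with variance at
least $v-c^2\ge3/8$. For $\im z=\eta$ and $x\in[-c,c]$ define
\[
g_j^t(z,x)=\langle(\,\cdot-x)^{-j}\rangle_{S_t\mu_k,\nu}(z).
\]
Then $\partial_xg_j^t=j\,g_{j+1}^t$, and $|g_1^t|\le1/\eta$ by Theorem~\ref{thm:markov}(1).
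Differentiating $\Phi_{\rho^t}(z)=\E\,\Phi_{S_t\mu_k}(z-X_\nu)$ gives
\begin{equation}\label{dt}
\partial_t\log\Phi_{\rho^t}(z)=\gamma\int a\,g_1^t(z,ta)\,d\mu_k(a).
\end{equation}
Next let $U$ be an independent beta variable with parameters $(j,\gamma)$. Apply \eqref{dir}
to the two points $z-X_\nu-x$ and $z-X_\nu-tX_{\mu_k}$, with the weights $U$ and $1-U$, and
take expectations. The result is
\begin{equation}\label{beta}
g_j^t(z,x)=\E\left[\frac{\Phi_{\rho^{t(1-U)}}(z-Ux)}{\Phi_{\rho^t}(z)}\;
G^{[j]}_{\rho^{t(1-U)}}(z-Ux)\right].
\end{equation}
We will also use
\begin{equation}\label{expU}
\E e^{\gamma U/4}\le\E(1-U)^{-\gamma/4}=\frac{(\gamma)_j}{(3\gamma/4)_j}\le(4/3)^j .
\end{equation}

We claim that $|g_1^t|\le2B$ for all such $t,z,x$. Choose $\epsilon>0$ with
$e^{\gamma c\epsilon/\eta}\le3/2$. Suppose that the claim holds for $0\le t<t_0$, which is
vacuous if $t_0=0$, and let $t\le\min(s,t_0+\epsilon)$. To bound the quotient in \eqref{beta},
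first move from $t$ to $t(1-U)$ by \eqref{dt}. Here we use $|g_1|\le2B$ below $t_0$, and
$|g_1|\le1/\eta$ above it. Then move from $z$ to $z-Ux$ by \eqref{first}. The modulus of the
quotient is at most
\[
\exp\bigl(2\gamma cBU+\gamma c\epsilon/\eta+\gamma cBU\bigr)\le\tfrac32e^{\gamma U/4}.
\]
By \eqref{beta} and \eqref{expU} with $j=1$, we get $|g_1^t|\le\frac32\cdot\frac43B=2B$. The
claim follows after finitely many steps.

Thus the modulus of the quotient is always at most $e^{\gamma U/4}$. Now \eqref{beta} with
$j=3$, together with \eqref{heat} and \eqref{expU}, gives
\begin{equation}\label{g3}
\abs{g_3^s(z,x)}\le C\,\Psi\bigl(v(1-s^2)\bigr),\qquad\im z=\eta,\quad\abs x\le c .
\end{equation}

\emph{Step 4: the deformation.} Let
\[
\rho_s=S_s\mu_1\gp\cdots\gp S_s\mu_n\gp\chi_{v(1-s^2)},\qquad0\le s\le1,
\]
and fix $z$ with $\im z=\eta$. Write $g_{j,k}(x)$ for the function $g_j^s(z,x)$ of the $k$-th
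summand. By the heat equation, the normal factor contributes
$-\theta vs\,\Phi_{\rho_s}''=-\gamma vs\,\Phi_{\rho_s}G^{[2]}_{\rho_s}$ to
$\partial_s\Phi_{\rho_s}$. With \eqref{dt} this gives
\begin{equation}\label{stein}
-\partial_sL_{\rho_s}(z)=\sum_{k=1}^n
\left[\int a\,g_{1,k}(sa)\,d\mu_k(a)-s\sigma_k^2\,G^{[2]}_{\rho_s}(z)\right].
\end{equation}
Let $\Gamma$ be the right side of \eqref{g3}. Since $\mu_k$ is centered, Taylor's formula shows
that the integral in \eqref{stein} differs from $s\sigma_k^2g_{2,k}(0)$ by at most
$s^2\beta_k\Gamma$.

For the other term, put $\mu=S_s\mu_k$. By \eqref{Gj},
$G^{[2]}_{\rho_s}=\langle G_\mu^{[2]}\rangle_{\mu,\nu}$, and by \eqref{G23},
$G_\mu^{[2]}(w)=\E(w-\xi)^{-2}$. Here $\xi$ is, with probability $\theta$, a sample from $\mu$,
and otherwise a uniform point between two independent samples. So
$G^{[2]}_{\rho_s}(z)=\E\,g_{2,k}(\xi)$. This differs from $g_{2,k}(0)$ by at most
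$2\Gamma\,\E\abs\xi\le2\Gamma s\int\abs a\,d\mu_k$.

Since $\sigma_k^2\int\abs a\,d\mu_k\le\beta_k$, the $k$-th term of \eqref{stein} has modulus at
most $3s^2\beta_k\Gamma$. Integrate in $s$, using $v\ge1/2$ and \eqref{intPsi}:
\begin{equation}\label{Lbound}
\abs{L_{\rho_1}(z)-L_{\chi_v}(z)}\le C\sum\beta_k\int_0^1s\,\Psi(v(1-s^2))\,ds
\le C\sum\beta_k .
\end{equation}

\emph{Step 5: removing the smoothing.} This is the standard argument of Esseen with the Cauchy
kernel, compare \cite{Bai93}. Let $F$ be the difference of the distribution functions of
$\rho_1$ and $\chi_v$, and put $d_0=\sup\abs F$. Let $F_\eta$ be the convolution of $F$ with
the Cauchy law of scale $\eta$. By \eqref{Lbound}, $\abs{F_\eta}\le C\sum\beta_k$. This Cauchy
law gives mass $3/4$ to $[-r,r]$, where $r=\eta\tan(3\pi/8)$. The density of $\chi_v$ is less
than $1$, so $F(x+t)\ge F(x)-t$ for $t\ge0$. Hence
\[
F_\eta(x+r)\ge\tfrac34(F(x)-r)-\tfrac14d_0,\qquad
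-F_\eta(x-r)\ge\tfrac34(-F(x)-r)-\tfrac14d_0 .
\]
It follows that $d_0\le2\sup\abs{F_\eta}+\frac32r$, and $\frac32r<4\eta$.
\end{proof}

We can now prove the main theorem. By a \emph{system} we mean a finite family of centered
probability measures whose variances add up to $1$. Put
$\ell=\sum_k\int x^2\min(1,\abs x)\,d\mu_k$.

\begin{Thm}\label{thm:BE}
There is an absolute constant $M$ such that $d(\mu_1\gp\cdots\gp\mu_n,\chi)\le M\ell$ for
every $\gamma\in(0,\infty)$ and every system.
\end{Thm}

\begin{proof}
Let $\Delta(\epsilon)$ be the supremum of the left side over all systems with
$\ell\le\epsilon$. Take $A=800$ in Proposition~\ref{prop:main}, so that $c$ and $C_A$ are
absolute constants. We will choose an absolute constant $M\ge8/c$. The inequality
$\Delta(\epsilon)\le M\epsilon$ is trivial for $\epsilon\ge1/M$. So it suffices to prove it
for $\epsilon<1/M$ under the assumption that $\Delta(100\epsilon)\le100M\epsilon$.

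Consider a system with $\ell\le\epsilon$. Let $\xi_k$ have the law $\mu_k$, and let $\xi_k'$
equal $\xi_k$ if $\abs{\xi_k}\le c/2$ and $0$ otherwise. Put $m_k=\E\xi_k'$, and let
$\tilde\mu_k$ be the law of $\xi_k'-m_k$. It is centered and supported in $[-c,c]$. Let $v$ be
the sum of the variances of the $\tilde\mu_k$. Then
\[
\sum\mathbb P(\xi_k\ne\xi_k')\le\frac{8\epsilon}{c^3},\quad
\sum\abs{m_k}\le\frac{4\epsilon}{c^2},\quad
0\le1-v\le\frac{4\epsilon}c,\quad
\sum\int\abs x^3d\tilde\mu_k\le8\epsilon .
\]
In particular $v\ge1/2$.

Let $\rho$ be admissible for the $\tilde\mu_k$, and dilate it to have variance $1$. Split its
normal factor into many equal factors. By dominated convergence, their total contribution to
$\ell$ can be made less than $\epsilon$. The other factors contribute at most
$8\cdot8\epsilon$. Hence
\[
d(\rho,\chi_{\Var\rho})\le\Delta(100\epsilon)\le100M\epsilon .
\]
So Proposition~\ref{prop:main} applies with $\eta=M\epsilon/8$, and gives
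\[
d(\tilde\mu_1\gp\cdots\gp\tilde\mu_n,\chi_v)\le M\epsilon/2+8C_A\epsilon .
\]

It remains to undo the truncation. By Theorem~\ref{thm:markov}(3), applied to one factor at a
time, $\mu_1\gp\cdots\gp\mu_n$ is within $8\epsilon/c^3$ of the translate of
$\tilde\mu_1\gp\cdots\gp\tilde\mu_n$ by $\sum m_k$. By the bounds on $p$ in
Proposition~\ref{prop:chi}, translating $\chi_v$ by $\sum m_k$ moves it by at most
$\sum\abs{m_k}$. The bound on $\abs xp(x)$ gives $d(\chi_v,\chi)\le3(1-v)$. Altogether
$\Delta(\epsilon)\le M\epsilon/2+C'\epsilon$, with $C'$ absolute and independent of $M$. Take
$M=\max(2C',8/c)$.
\end{proof}

\begin{Remark}
The rate is optimal for every $\gamma$. Let $\mu\in\Pm_c$ be centered, with variance $1$ and
third moment $m_3\ne0$. Let $\rho_n$ be its $n$-th convolution power, dilated by $n^{-1/2}$.
By \eqref{MK}, $(\gamma)_3\,\E X_\mu^3=2\gamma m_3$. For fixed $z\in\C^+$, the classical
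Edgeworth expansion for the smooth test function $(z-x)^{-\gamma}$ gives
\[
L_{\rho_n}(z)-L_\chi(z)=-\frac{m_3}{3\sqrt n}\,G_\chi^{[3]}(z)+O(1/n).
\]
The leading term is that of the eigenfunction $e_3$. It is not constant, so by \eqref{kol} we
have $\liminf\sqrt n\,d(\rho_n,\chi)>0$. We have not tried to optimize $M$.
\end{Remark}

\begin{Remark}
As $\gamma\to0$ or $\gamma\to\infty$, the moments of a $\gamma$-convolution of compactly
supported measures tend to those of the classical or the free convolution \cite{BGCG22}. The
formula for $b_j$ shows that $\chi$ tends to the Gaussian or to the semicircle law. The
distance $d$ is lower semicontinuous under weak convergence. So Theorem~\ref{thm:BE} holds at
both endpoints with the same $M$, first for compact supports, and then in general by the weak
continuity of the two convolutions (see \cite{BV93} for the free one). This gives one proof of
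the classical and the free Berry--Esseen inequalities.
\end{Remark}

\subsection{Composition operators}
At any $\mu\in\Pm_c$, formulas \eqref{DT} and \eqref{sub} combine to give
\[
L_{D_\mu T(\delta)}(z)=2\,\E\,L_\delta\bigl(\omega(\sqrt2\,z)\bigr).
\]
Thus the linearization of the central limit operator is twice an average of composition
operators. As $\gamma\to\infty$, the process $D_\mu$ concentrates at $\mu$, and $\omega$
becomes the subordination function of $\mu\boxplus\mu$. The average then reduces to a single
composition operator, of the kind found in \cite{Ans99}. As $\gamma\to0$, the process $D_\mu$
becomes the point mass at a sample $\xi$ from $\mu$, and $\omega(z)=z-\xi$. The average is then
a classical convolution followed by a dilation. The two descriptions of the linearization in
\cite{Ans99} are in this way the extreme cases of one formula.

\end{document}
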